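\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of the estimates for $p$-harmonic measure near low-dimensional hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lundstr\"om's estimates of $p$-harmonic measure, $p\in(n-m,\infty]$, for sets close to an $m$-dimensional hyperplane in $\R^n$, and of the resulting Phragm\'en--Lindel\"of theorem. It uses one explicit function and the comparison principle. With Harnack's inequality added, the same construction gives his local growth estimate. We also show that his global growth estimate needs an extra hypothesis, and we prove a corrected version.
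\end{abstract}

\section{Introduction}

A function is $p$-harmonic if it is a continuous solution of
\[
\Delta_p u:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0\quad(1<p<\infty),
\qquad
\Delta_\infty u:=\langle D^2u\,\nabla u,\nabla u\rangle=0\quad(p=\infty).
\]
The influence of a part of the boundary on such functions is measured as follows, see Heinonen--Kilpel\"ainen--Martio \cite[Chapter 11]{HKM}.

\begin{definition}\label{def}
Let $G\subset\R^n$ be open and $E\subseteq\partial G$. Call $u$ admissible if it is non-negative and $p$-superharmonic in $G$ and has lower limit at least $1$ at each point of $E$. The $p$-harmonic measure of $E$ with respect to $G$ is the pointwise infimum of the admissible functions.
\end{definition}

\noindent
For $p=\infty$ we follow Peres--Schramm--Sheffield--Wilson \cite{PSSW} and admit only absolutely minimizing functions. By Jensen \cite{J}, these are the $\infty$-harmonic ones.

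Let $\Lambda\subset\R^n$ be an $m$-dimensional hyperplane, let $p\in(n-m,\infty]$ and write
\[
\rho(x)=d(x,\Lambda),\qquad \Lambda_s=\{\rho\le s\},\qquad
\beta=\frac{p-n+m}{p-1}\quad(\beta=1\text{ if }p=\infty).
\]
Suppose that $\Lambda\subseteq\complement\Omega\subseteq\Lambda_s$. The main theorem of Lundstr\"om \cite{Lu16} says that, in $\Omega$, the $p$-harmonic measure of a sphere of large radius $R$ decays like $(s/R)^\beta$. We reprove it as Theorem \ref{th:measure}. We also reprove its Phragm\'en--Lindel\"of consequence (Corollary \ref{cor:PL}) and the local growth estimate on which it rests in \cite{Lu16} (Theorem \ref{th:local}). All three are obtained for the full range of $m$ and $p$, with constants that stay bounded as $p\to\infty$. The last theorem of \cite{Lu16}, a global growth estimate, is false as stated in the arXiv version. Theorem \ref{th:global} is a corrected form, and counterexamples follow it.

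Lindqvist \cite{L85} treated $p=n$ by an explicit formula for the measure. For the local estimate, see Aikawa--Kilpel\"ainen--Shanmugalingam--Zhong \cite{AKSZ} when $m=n-1$ and Lundstr\"om \cite{Lu11} when $p>n$. For finite $p$, estimates of this kind now also follow from general boundary Harnack inequalities. These are due to Lewis--Nystr\"om \cite{LN} for low-dimensional Reifenberg flat sets, and to Hara \cite{H}, who uses a De Giorgi iteration, for uniform domains. Those two theorems go far beyond our geometry, but they take more work and do not include $p=\infty$. Related recent results are in Lundstr\"om--Olofsson--Singh \cite{LOS}.

From \cite{Lu11,Lu16} we keep the idea of perturbing the solution $\rho^\beta$ and sliding the result along $\Lambda$. With $x''$ the variable along $\Lambda$, the supersolution there is $\rho^\beta+|x''|^2\rho^\gamma-\rho^2/2$. It is verified by an asymptotic expansion in a thin tube. Since it vanishes on all of $\Lambda$, it can be used only after H\"older decay at $\Lambda$ has been established. The proof in \cite{Lu16} therefore passes through capacity, boundary regularity, Carleson's estimate and auxiliary Dirichlet problems, in several cases according to $m$ and $p$. We use instead
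\[
\frac K\beta\,\rho^\beta\pm\Big(\frac12|x''|^2-\rho-\frac a2\rho^2\Big)
\]
with explicit constants $K$ and $a$. One exact computation shows that this is a supersolution for the upper sign and a subsolution for the lower sign. The supersolution is bounded away from zero on the whole unit sphere, so a multiple of it satisfies the boundary condition in Definition \ref{def}. Adding a tangential quadratic is classical in codimension one, see Gilbarg--Trudinger \cite[Section 9.9]{GT}. The point here is that in higher codimension the singular error it creates is absorbed by the term linear in $\rho$.

Theorem \ref{th:measure} and Corollary \ref{cor:PL} need only Lemmas \ref{le:comp}, \ref{le:barrier} and \ref{le:upper}. No result of \cite{Lu11,Lu16} is used.

\section{Notation and basic lemmas}

Throughout, $0\le m\le n-1$, $p\in(n-m,\infty]$ and $w\in\Lambda$. We write $A_r(w)$ for a point with $|A_r(w)-w|=\rho(A_r(w))=r$, and $\pi(x)$ for the orthogonal projection of $x$ onto $\Lambda$. The equation is invariant under similarities. So we may use coordinates $x=(x',x'')\in\R^{n-m}\times\R^m$ in which $w=0$ and $\rho=|x'|$. If $m=n-1$ we work, as in \cite{Lu16}, in one of the two half-spaces bounded by $\Lambda$, and we set solutions equal to zero in the other.

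The letter $c$ stands for constants $\ge1$ that depend only on $n$ and $p$, and only on $n$ when $p\in[2n,\infty]$. Put
\[
q=\frac1{p-1}\quad(q=0\text{ if }p=\infty),\qquad \theta=(n-m-1)q=1-\beta\in[0,1).
\]

The $p$-subharmonic and $p$-superharmonic functions are the upper semicontinuous subsolutions and the lower semicontinuous supersolutions. These are understood in the weak sense if $p<\infty$ and in the viscosity sense if $p=\infty$. For a smooth $\phi$ with $\nabla\phi\ne0$, the quantity $\Delta_p\phi$ is a positive multiple of
\[
L\phi:=q\,\Delta\phi+(1-q)\frac{\Delta_\infty\phi}{|\nabla\phi|^2}.
\]
Thus $\phi$ is $p$-superharmonic if $L\phi\le0$ and $p$-subharmonic if $L\phi\ge0$. Since $L(f(\rho))=f''+\theta f'/\rho$, the function $\rho^\beta$ is $p$-harmonic off $\Lambda$.

We quote two standard facts. The first is \cite[Theorem 7.6]{HKM} and \cite[Theorem 3.11]{J}. For the second, see \cite[Theorem 6.2]{HKM}, and \cite{KMV,LM} for large and infinite $p$.

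\begin{lemma}\label{le:comp}
(Comparison principle) Let $u$ be $p$-subharmonic and $v$ be $p$-superharmonic in a bounded open set $G$, and let one of them be continuous on $\overline G$. If $\limsup u\le\liminf v$ at every point of $\partial G$, then $u\le v$ in $G$.
\end{lemma}

\begin{lemma}\label{le:harnack}
(Harnack's inequality) A positive $p$-harmonic function $u$ in $B(y,2r)$ satisfies $\sup_{B(y,r)}u\le c\inf_{B(y,r)}u$.
\end{lemma}

Harnack's inequality will be used in the following form.

\begin{lemma}\label{le:chain}
There is $\lambda\in[1,c]$ with the following property. Let $0\le\delta\le1/2$ and let $u$ be positive and $p$-harmonic in $B(0,4)\setminus\Lambda_\delta$. If $0<t\le1$, $|x|\le3$ and $\rho(x)\ge\delta+t$, then
\[
(t/2)^\lambda\le \frac{u(x)}{u(A_1(0))}\le(2/t)^\lambda .
\]
\end{lemma}

\begin{pf}
If $\rho(x)<1$, move $x$ straight away from $\Lambda$ until $\rho=1$. Continue along a segment to $(x'/|x'|,0)$, and then along a great circle of $\{|y'|=1,\ y''=0\}$ to $A_1(0)$. This path has bounded length and lies in $\overline B(0,\sqrt{10})$. Its distance to the boundary is at least $\min\{\rho-\delta,1/2\}$ on the first piece and at least $1/2$ afterwards. Hence at most $c\log(2/t)$ applications of Lemma \ref{le:harnack} lead from $x$ to $A_1(0)$.
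\end{pf}

\section{Barriers and growth estimates near $m$-dimensional hyperplanes}

We first construct the barriers. We then derive an upper bound for subsolutions, Carleson's estimate and the local growth estimate, in that order. Put
\[
a=1+mq,\qquad K=2(1+a),\qquad b=\frac{3K}{2\beta},\qquad
f_\pm(\rho)=\frac K\beta\rho^\beta\mp\Big(\rho+\frac a2\rho^2\Big).
\]
Note that $b\ge6$, and that $\beta\ge1/2$ and $b\le15$ if $p\ge2n$. For $0<\rho\le1$ we have $1+a\rho\le K/2$, so
\begin{equation}\label{eq:slope}
2\le\tfrac12K\rho^{-\theta}\le f_\pm'(\rho)\le\tfrac32K\rho^{-\theta}.
\end{equation}
Integration gives
\begin{equation}\label{eq:incr}
\rho^\beta-\delta^\beta\le f_\pm(\rho)-f_\pm(\delta)\le b\,(\rho^\beta-\delta^\beta)
\qquad\text{for }0\le\delta\le\rho\le1.
\end{equation}

\begin{lemma}\label{le:barrier}
Let $\phi_\pm(x)=f_\pm(|x'|)\pm\frac12|x''|^2$. In the set $\{0<|x'|<1,\ |x''|<1\}$, the function $\phi_+$ is $p$-superharmonic and $\phi_-$ is $p$-subharmonic.
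\end{lemma}

\begin{pf}
Write $\phi=f(\rho)+\frac\sigma2|x''|^2$, where $\sigma=\pm1$ and $f=f_\pm$. Then
\[
|\nabla\phi|^2=f'^2+|x''|^2,\quad
\Delta\phi=f''+(n-m-1)\frac{f'}\rho+\sigma m,\quad
\Delta_\infty\phi=f'^2f''+\sigma|x''|^2 .
\]
With $\tau=|x''|^2/|\nabla\phi|^2$ this gives
\[
L\phi=f''+\theta\frac{f'}{\rho}+\sigma mq+(1-q)\,\tau\,(\sigma-f'').
\]
Insert $f'=K\rho^{-\theta}-\sigma(1+a\rho)$ and $f''=-\theta K\rho^{-\theta-1}-\sigma a$. Since $a=1+mq$ and $1+a=K/2$, we get
\begin{equation}\label{eq:identity}
\sigma L\phi=-1-\theta a-\frac\theta\rho+(1-q)\frac{\tau K}2
+\sigma\,\frac{(1-q)\theta}{\rho}\,\tau K\rho^{-\theta}.
\end{equation}
By \eqref{eq:slope}, $\tau\le|x''|/(2f')\le\rho^\theta/K$. Also $0\le(1-q)\theta\le\theta$, because either $\theta=0$ or $q\le\theta<1$. So the last two terms in \eqref{eq:identity} are at most $1/2$ and $\theta/\rho$, respectively. Hence $\sigma L\phi\le-1/2$.
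\end{pf}

For $0\le\delta\le1/2$, let $\psi_\delta=3(\phi_+-f_+(\delta))$. This function is $p$-superharmonic in $B(0,1)\setminus\Lambda$. For $\delta\le\rho\le1$, \eqref{eq:slope} gives $f_+(\rho)-f_+(\delta)\ge\frac12(\rho^2-\delta^2)$, so $\psi_\delta\ge\frac32(|x|^2-\delta^2)$. Thus, on $\overline B(0,1)\cap\{\rho\ge\delta\}$,
\begin{equation}\label{eq:psi}
\psi_\delta\ge0,\qquad \psi_\delta\ge1\ \text{ if }|x|=1,\qquad
\psi_\delta\le3b\,(\rho^\beta-\delta^\beta)\ \text{ if }x''=0,
\end{equation}
where the last inequality comes from \eqref{eq:incr}.

\begin{lemma}\label{le:upper}
Let $R>0$, $0\le s\le R/2$ and $M\ge0$, and let $G\subseteq B(w,R)\setminus\Lambda_s$ be open. Suppose that $u\le M$ is $p$-subharmonic in $G$, with $\limsup u\le0$ at each point of $\partial G\cap B(w,R)$. Then
\[
u(x)\le3bM\,\frac{\rho(x)^\beta-s^\beta}{R^\beta}\qquad\text{whenever }x\in G\text{ and }\pi(x)=w.
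\]
\end{lemma}

\begin{pf}
Scale to $w=0$, $R=1$. By \eqref{eq:psi} and Lemma \ref{le:comp}, $u\le M\psi_s$ in $G$. Now use the last inequality in \eqref{eq:psi}.
\end{pf}

The next lemma is needed only for the growth estimates. Its proof is that of Caffarelli--Fabes--Mortola--Salsa \cite{CFMS}, with the iteration replaced by a weighted maximum, a device familiar from Krylov--Safonov \cite{KS}.

\begin{lemma}\label{le:carleson}
(Carleson's estimate) Let $\lambda>0$ and let $F\neq\emptyset$ be a closed union of $m$-dimensional hyperplanes. Let $u\ge0$ be continuous on $\overline B(0,3)$, zero on $F$ and $p$-harmonic in $B(0,3)\setminus F$. Suppose that $u(x)\le(2/t)^\lambda$ whenever $0<t\le1$ and $d(x,F)\ge t$. Then $u\le(8/\eta)^\lambda$ in $B(0,2)$, where $\eta=(3b\,2^\lambda)^{-1/\beta}$.
\end{lemma}

\begin{pf}
Let $z$ maximize $(3-|x|)^\lambda u(x)$. We may assume that the maximum is positive. With $R=(3-|z|)/4$, we have $u\le2^\lambda u(z)$ in $B(z,2R)$.

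Let $y\in F$ be nearest to $z$, and put $d=|z-y|$. Then $y$ is the projection of $z$ onto a hyperplane contained in $F$. If $d<R$, Lemma \ref{le:upper} for that hyperplane, with $s=0$ and $G=B(y,R)\setminus F$, gives
\[
u(z)\le3b\,2^\lambda u(z)\,(d/R)^\beta .
\]
So $d\ge\eta R$ in every case. For $|x|<2$ we conclude that
\[
u(x)\le(4R)^\lambda u(z)\le(4R)^\lambda\Big(\frac2{\eta R}\Big)^\lambda=(8/\eta)^\lambda .
\]
\end{pf}

\begin{theorem}\label{th:local}
Let $r>0$ and $0\le\delta\le1/2$. Suppose that $u$ is positive and $p$-harmonic in $B(w,4r)\setminus\Lambda_{\delta r}$ and vanishes continuously on $B(w,4r)\cap\partial\Lambda_{\delta r}$. Then
\[
c^{-1}\Big\{\Big(\frac{\rho(x)}r\Big)^\beta-\delta^\beta\Big\}
\le\frac{u(x)}{u(A_r(w))}\le
c\,\Big\{\Big(\frac{\rho(x)}r\Big)^\beta-\delta^\beta\Big\}
\]
for all $x\in B(w,r)\setminus\Lambda_{\delta r}$. The lower bound holds without the boundary condition.
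\end{theorem}

\noindent
This contains \cite[Theorem 3.5]{Lu16}, which requires $\delta<\delta_c/2$ and $x\in B(w,\delta_cr)$ for a certain $\delta_c\in(0,1)$. Applied to two functions, it gives the boundary Harnack inequality near $\Lambda_{\delta r}$.

\medskip
\begin{pf}[Proof of Theorem \ref{th:local}]
Normalize so that $w=0$, $r=1$ and $u(A_1(0))=1$. Fix $x\in B(0,1)\setminus\Lambda_\delta$.

\smallskip\noindent{\bf The upper bound.}
Let $F$ be $\Lambda_\delta$, together with the discarded half-space if $m=n-1$, and extend $u$ by zero to $F$. Lemmas \ref{le:chain} and \ref{le:carleson} give $u\le c$ in $B(0,2)$. Now apply Lemma \ref{le:upper} in $B(\pi(x),1)\subset B(0,2)$ with $s=\delta$.

\smallskip\noindent{\bf The lower bound.}
Let $\varepsilon=(2b)^{-1/\beta}<1/2$. By Lemma \ref{le:chain}, $u\ge\mu:=(\varepsilon/2)^\lambda$ on $B(0,3)\cap\{\rho\ge\delta+\varepsilon\}$. This settles the case $\rho(x)\ge\delta+\varepsilon$. Otherwise $x$ lies in
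\[
D=\{y:\delta<|y'|<\delta+\varepsilon,\ |y''-x''|<1\},
\]
and $\overline D\subset B(0,3)$. By Lemma \ref{le:barrier}, the function
\[
h(y)=f_-(|y'|)-f_-(\delta)-\tfrac12|y''-x''|^2
\]
is $p$-subharmonic in $D$. On $\overline D$, \eqref{eq:incr} gives $f_-(|y'|)-f_-(\delta)\le b\varepsilon^\beta=1/2$. Hence $h\le1/2$ on $\overline D$, and $h\le0$ where $|y'|=\delta$ or $|y''-x''|=1$. By comparison, $\mu h\le u$ in $D$. Taking $y=x$ and using \eqref{eq:incr}, we get $u(x)\ge\mu(\rho(x)^\beta-\delta^\beta)$.
\end{pf}

\section{$p$-harmonic measures and Phragm\'en--Lindel\"of theorems}

We come to the main theorem. The choice $R=5r$ gives \cite[Theorem 4.1]{Lu16}.

\begin{theorem}\label{th:measure}
Let $\Omega$ be open, with $\Lambda\subseteq\complement\Omega\subseteq\Lambda_s$ for some $s>0$. Let $v_R$ be the $p$-harmonic measure of $\partial B(w,R)\cap\Omega$ with respect to $B(w,R)\cap\Omega$. Then
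\[
(2^\beta-1)\,s^\beta\le v_R(A_{2s}(w))\,R^\beta\le6b\,s^\beta
\qquad\text{whenever }R>2s.
\]
\end{theorem}

\begin{remark}
The two constants are bounded below by $\sqrt2-1$ and above by $90$ for $p\in[2n,\infty]$. If $\Omega$ is connected and $x\in\Omega$ is fixed, Harnack's inequality along a curve from $A_{2s}(w)$ to $x$ shows that $v_R(x)R^\beta$ stays between two positive constants as $R\to\infty$. (Apply it to $v_R$, which is $p$-harmonic, or to each admissible function if $p=\infty$.)
\end{remark}

\begin{pf}[Proof of Theorem \ref{th:measure}]
Scale to $w=0$, $R=1$, and write $A=A_{2s}(0)$. By \eqref{eq:psi}, $\psi_0$ is admissible, so
\[
v_1(A)\le\psi_0(A)\le3b\,(2s)^\beta\le6b\,s^\beta .
\]
For $p=\infty$ the admissible functions must be $\infty$-harmonic. We then use $|x|$ in place of $\psi_0$ and get $v_1(A)\le2s$.

Conversely, let $u$ be admissible. The set $G=B(0,1)\setminus\Lambda_s$ is contained in $\Omega$, and $\rho^\beta-s^\beta$ is $p$-harmonic in $G$. This function vanishes on $\partial G\cap\Lambda_s$. It is at most $1$ on the rest of $\partial G$, which lies in $\partial B(0,1)\cap\Omega$. By comparison, $u\ge\rho^\beta-s^\beta$ in $G$. Hence $v_1(A)\ge(2^\beta-1)s^\beta$.
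\end{pf}

The same barrier gives \cite[Corollary 4.3]{Lu16}, which extends the classical theorem of Phragm\'en--Lindel\"of \cite{PL}.

\begin{corollary}\label{cor:PL}
Let $u$ be $p$-subharmonic in an unbounded domain $\Omega\subseteq\R^n\setminus\Lambda$, with $\limsup u\le0$ at each point of $\partial\Omega$. Put $M(R)=\sup_{\partial B(w,R)\cap\Omega}u$. Then either $u\le0$ in $\Omega$ or
\[
\liminf_{R\to\infty}R^{-\beta}M(R)>0 .
\]
\end{corollary}

\begin{pf}
Let $u(x)>0$ and $R>2|x-w|$. By comparison with a constant, $u\le\max\{M(R),0\}$ in $B(w,R)\cap\Omega$, so $M(R)>0$. Since $x\in B(\pi(x),R/2)\subset B(w,R)$, Lemma \ref{le:upper} with $s=0$ gives
\[
0<u(x)\le3b\,(2\rho(x))^\beta\,R^{-\beta}M(R).
\]
\end{pf}

We end with the global estimate. In \cite[Theorem 4.5]{Lu16} it is stated without assumption (i) or (ii).

\begin{theorem}\label{th:global}
Let $\Omega$ be as in Theorem \ref{th:measure}. Let $u$ be positive and $p$-harmonic in $\Omega$, and let it vanish continuously on $\partial\Omega$. Assume one of the following:
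\begin{itemize}
\item[(i)] $\Omega=\R^n\setminus\Lambda_{s_0}$ for some $s_0\in[0,s]$;
\item[(ii)] $u$ grows at most polynomially in $\Omega\cap\Lambda_{2s}$, which is automatic if $m=0$.
\end{itemize}
Then
\[
c^{-1}\Big(\frac{\rho(x)}s\Big)^\beta\le\frac{u(x)}{u(A_{2s}(w))}\le c\,\Big(\frac{\rho(x)}s\Big)^\beta
\qquad\text{whenever }\rho(x)>2s.
\]
\end{theorem}

\begin{pf}
Take $w=0$. In case (i), apply Theorem \ref{th:local} at $x$ and at $A_{2s}(0)$, with $r$ large and $\delta=s_0/r$, and divide.

In case (ii), extend $u$ by zero and let $S(r)=\max_{\overline B(0,r)}u$. Lemma \ref{le:chain} at scale $|x|$ gives $u(x)\le(2|x|/s)^{2\lambda}u(A_{2s}(0))$ for $\rho(x)>2s$. So $S(r)=O(r^N)$ for some $N$, and hence $S(3r)\le3^{N+1}S(r)$ for arbitrarily large $r$. Let $C$ denote constants like $c$ that may also depend on $N$. For these $r$, Lemma \ref{le:upper} in $B(\pi(x),2r)$ gives
\[
u(x)\le C\,S(r)\,(\rho(x)/r)^\beta\qquad\text{for }|x|\le r .
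\]
In particular, $S(r)$ is attained at a point with $\rho\ge r/C$. If $r$ is large, Lemma \ref{le:chain} then yields $S(r)\le Cu(A_r(0))$. Together with the lower bound in Theorem \ref{th:local}, this gives
\[
c^{-1}\,\frac{\rho(x)^\beta-s^\beta}{r^\beta}\le\frac{u(x)}{u(A_r(0))}\le C\,\frac{\rho(x)^\beta}{r^\beta}
\qquad\text{for }|x|<r .
\]
Divide by the same estimate at $A_{2s}(0)$ and let $r\to\infty$. We obtain the theorem with $C$ in place of $c$, and the upper bound holds in all of $\Omega$. Therefore $S(r)=O(r)$. Repeating the argument with $N=1$ removes the dependence on $N$.
\end{pf}

Some extra assumption is needed, because $u$ can be very large in a channel inside $\Lambda_s$ and bounded outside it. The step of \cite{Lu16} that fails is the bound $\sup_{B(w,5r)\cap\Omega}u\le c\,u(A_r(w))$. We give two examples.

First let $n=p=2$ and $m=1$. The classical map $\zeta\mapsto\zeta+e^\zeta$, $\zeta=\xi+i\omega$, takes the strip $0<\omega<\pi$ conformally onto the upper half-plane $\Omega$ slit along $(-\infty,-1]+i\pi$. Define $u(\zeta+e^\zeta)=e^{-\xi}\sin\omega$. Then $u$ is positive and harmonic in $\Omega$ and vanishes continuously on $\partial\Omega$. But $u(\xi+i(\pi/2+e^\xi))=e^{-\xi}\to0$ as $\xi\to\infty$, so the lower bound fails.

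Next let $1\le m\le n-2$ and $n<p<\infty$. Put $F=\Lambda\cup\{\rho=1,\ |x''|\ge1\}$ and $\Omega=\R^n\setminus F$. Since $p>n$, every boundary point is regular for the Dirichlet problem \cite[Chapter 6]{HKM}. Solve this problem in $B(0,j)\setminus F$ with boundary values $\max\{\rho(1-\rho),0\}$. Let $u_j$ be the solution divided by its value at $A_2(0)$.

Fix $R\ge2$ and let $j\ge4R$. Harnack chains that leave $F$ perpendicularly to $\Lambda$ give $u_j\le C_R\,d(\cdot,F)^{-\lambda'}$ in $B(0,3R)$, with $C_R$ and $\lambda'$ independent of $j$. As $p>n$, we may apply Lemmas \ref{le:carleson} and \ref{le:upper} with single points as the hyperplanes. They give $u_j\le C_R'\,d(\cdot,F)^{(p-n)/(p-1)}$ in $B(0,R)$. A subsequence therefore converges locally uniformly to a positive $p$-harmonic function $u$ in $\Omega$ that vanishes continuously on $F$ \cite[Chapter 6]{HKM}. By the maximum principle, $u_j\le\max_{\overline B(0,2)}u_j$ in $B(0,j)\setminus\Lambda_1$. So $u$ is bounded outside $\Lambda_1$, and the lower bound fails again.

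\begin{thebibliography}{99}

\bibitem{AKSZ} H. Aikawa, T. Kilpel\"ainen, N. Shanmugalingam, X. Zhong, \emph{Boundary Harnack principle for $p$-harmonic functions in smooth Euclidean domains}, Potential Anal. 26 (2007), 281--301.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{H} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic functions on uniform domains}, arXiv:2612.00618.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{J} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. 123 (1993), 51--74.

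\bibitem{KMV} P. Koskela, J. J. Manfredi, E. Villamor, \emph{Regularity theory and traces of $\mathcal A$-harmonic functions}, Trans. Amer. Math. Soc. 348 (1996), 755--766.

\bibitem{KS} N. V. Krylov, M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{LN} J. L. Lewis, K. Nystr\"om, \emph{Quasi-linear PDEs and low-dimensional sets}, J. Eur. Math. Soc. 20 (2018), 1689--1746.

\bibitem{L85} P. Lindqvist, \emph{On the growth of the solutions of the differential equation $\mathrm{div}(|\nabla u|^{p-2}\nabla u)=0$ in $n$-dimensional space}, J. Differential Equations 58 (1985), 307--317.

\bibitem{LM} P. Lindqvist, J. J. Manfredi, \emph{The Harnack inequality for $\infty$-harmonic functions}, Electron. J. Differential Equations 1995, No. 4.

\bibitem{Lu11} N. L. P. Lundstr\"om, \emph{Estimates for $p$-harmonic functions vanishing on a flat}, Nonlinear Anal. 74 (2011), 6852--6860.

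\bibitem{Lu16} N. L. P. Lundstr\"om, \emph{Phragm\'en-Lindel\"of theorems and $p$-harmonic measures for sets near low-dimensional hyperplanes}, arXiv:1503.05382. (Statements are cited by section and position in this version.)

\bibitem{LOS} N. L. P. Lundstr\"om, M. Olofsson, J. Singh, \emph{Estimates for viscosity solutions of fully nonlinear equations near smooth boundaries}, arXiv:2506.12477.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield, D. B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009), 167--210.

\bibitem{PL} E. Phragm\'en, E. Lindel\"of, \emph{Sur une extension d'un principe classique de l'analyse et sur quelques propri\'et\'es des fonctions monog\`enes dans le voisinage d'un point singulier}, Acta Math. 31 (1908), 381--406.

\end{thebibliography}

\end{document}
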